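\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.74,0.76},marginratio={1:1}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathrm P}
\newcommand{\e}{\mathrm E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\rw}{\mathrm w}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathsf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{\mathbf{Var}}

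\title[One-site localization in the discrete-time PAM]{A sharp criterion for one-site localization\\ in the discrete-time parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a directed polymer in $1+d$ dimensions whose potential is i.i.d.\ in space and constant in time. Caravenna, Carmona and P\'etr\'elis proved that, for Pareto potentials, its endpoint localizes almost surely at a single site. We show that, among the potentials with a monotone hazard rate, this happens if and only if the hazard rate is square integrable at infinity. For Weibull tails $\exp(-r^\gamma)$ the condition reads $\gamma<1/2$. Beyond this threshold the endpoint localizes at two sites almost surely and at one site in probability. This second regime extends into the double-exponential class, up to a critical parameter that we characterize.
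\end{abstract}

\maketitle

\section{Introduction and results}

The model is defined in terms of a random walk $S$ and a random potential $\xi$, which we introduce in turn. We write $|\cdot|$ for the $\ell^1$ norm and $\cB_R:=\{x\in\Z^d:|x|\le R\}$, where $d\ge1$ is arbitrary.

\subsection{The random walk}

Under $\p_x$, the process $S=\{S_k\}_{k\ge0}$ is a random walk on $\Z^d$ started at $x$, and $\p:=\p_0$. Its step law $\kappa(z):=\p(S_1=z)$ is positive for $|z|\le1$ and zero otherwise. A drift is allowed. We set
\[
\kappa:=\kappa(0),\qquad c_0:=-\log\min_{|z|\le1}\kappa(z),\qquad
\bar\kappa(z):=\sqrt{\kappa(z)\kappa(-z)},\qquad \kappa_1:=\max_{|z|=1}\bar\kappa(z).
\]

\subsection{The random potential}

Under $\bbP$, the variables $\{\xi(x)\}_{x\in\Z^d}$ are i.i.d., non-negative and unbounded. We set
\[
Q(r):=-\log\bbP(\xi(0)>r)
\]
and assume throughout that $Q$ is locally absolutely continuous on some half-line $[r_0,\infty)$, with $r_0\ge1$ and $Q(r_0)\ge1$. Its derivative $h:=Q'$ is the \emph{hazard rate}, so that $\xi(0)$ has density $he^{-Q}$ on $(r_0,\infty)$. We enlarge $r_0$ whenever convenient.

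Our regularity assumption is the following:
\begin{equation}\tag{M}\label{M}
g/C\le h\le Cg\ \text{ on $[r_0,\infty)$, for some positive monotone $g$ and some $C<\infty$.}
\end{equation}
It covers every tail that is eventually log-convex or log-concave, and in particular the Pareto, log-normal, Weibull and double-exponential laws.

\subsection{The model}

Given $\xi$ and $N\in\N$, the polymer measure $\bP_N$ is defined by
\[
\frac{\dd\bP_N}{\dd\p}(S):=\frac{e^{H_N(S)}}{U_N},\qquad H_N(S):=\sum_{i=1}^N\xi(S_i),\qquad U_N:=\e[e^{H_N}].
\]
The law of the endpoint is $p_N(x):=u_N(x)/U_N$, where $u_N(x):=\e[e^{H_N}\ind_{\{S_N=x\}}]$. We denote by $p_N^{(1)}\ge p_N^{(2)}$ the two largest values of $p_N(\cdot)$, and by $\rw_N$ a site where $p_N^{(1)}$ is attained.

\subsection{The main results}

This model was introduced by Caravenna, Carmona and P\'etr\'elis \cite{CCP}. For the Pareto laws $Q(r)=\alpha\log r$, $\alpha>0$, they proved that $p_N^{(1)}\to1$ almost surely, and they found the limit law of $\rw_N/N$. We are not aware of any other potential for which almost sure localization at one site has been proved or disproved in this model.

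In continuous time, almost sure localization at one moving site is excluded by continuity. For Pareto potentials with $\alpha>d$, one has localization at two sites almost surely and at one site in probability \cite{KLMS}; see \cite{Si} for recent refinements. Localization at one site in probability also holds for exponential and Weibull potentials \cite{LM,ST,FM}. For double-exponential potentials the mass concentrates on an island that does not reduce to one site \cite{BKS}.

Our first result determines how far the theorem of \cite{CCP} extends.

\begin{theorem}[One-site localization]\label{th:one}
Under \eqref{M}, the following are equivalent:
\begin{enumerate}
\item[(a)] $p_N^{(1)}\to1$ almost surely;
\item[(b)] $p_N^{(1)}\to1$ with positive probability;
\item[(c)] $\int_{r_0}^\infty h(r)^2\,\dd r<\infty$;
\item[(d)] $\int_{r_0}^\infty\big(r^{-1}\log\bbP(\xi(0)>r)\big)^2\,\dd r<\infty$.
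\end{enumerate}
The implication {\rm(d)}$\Rightarrow${\rm(a)} remains true if \eqref{M} is replaced by the bound $h(r)=O(Q(r)/r)$.
\end{theorem}

\begin{remark}
Here is a heuristic explanation. A localization site of height $r$ is eventually replaced by one that is higher by about $1/h(r)$. The logarithm of the ratio of their masses moves by about $1/h(r)$ per step, so the chance that it is of order one at some integer time is about $h(r)$. There is roughly one replacement per unit increase of $Q$, and $\int h\,\dd Q=\int h^2\,\dd r$. Criteria of this type are known for ties and near-ties at the maximum of an i.i.d.\ sample \cite{Qi,Pa}.
\end{remark}

To describe what happens when (c) fails, we need a constant that depends on the walk. For a finitely supported $V:\Z^d\to[0,\infty)$, let $\varrho(V)$ be the largest eigenvalue of the matrix $(\sqrt{V(x)}\,\bar\kappa(x-y)\sqrt{V(y)})_{x,y}$, and let $\|V\|_\theta:=(\sum_xV(x)^\theta)^{1/\theta}$. We set
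\begin{equation}\label{eq:thetac}
\theta_c:=\sup\{\theta>0:\ \varrho(V)\le\kappa\|V\|_\theta\ \text{ for all }V\}.
\end{equation}
We show in Appendix~\ref{ap:theta} that $0<\theta_c\le1$, and that $\theta_c=1$ if and only if $\kappa_1\le\kappa$. We consider two classes of potentials, neither of which requires monotonicity:
\begin{gather}
\tag{H}\label{H} h(r)\to0\quad\text{and}\quad h(r)=O(Q(r)/r)\qquad\text{as }r\to\infty;\\
\tag{L}\label{L} \text{all moments of $\xi(0)$ are finite}\quad\text{and}\quad\limsup_{r\to\infty}h(r)/Q(r)<\theta_c.
\end{gather}
Under \eqref{M}, either $\liminf h>0$, and then all moments are finite, or
\begin{equation}\label{eq:dec}
h(r)\to0\qquad\text{and}\qquad h(r')\le C_hh(r)\quad\text{for all }r'\ge r\ge r_0,
\end{equation}
for some constant $C_h\ge1$. In the second case $Q(r)\ge(r-r_0)h(r)/C_h$, so \eqref{H} holds. Thus every law satisfying \eqref{M} and $\limsup h/Q<\theta_c$ satisfies \eqref{H} or \eqref{L}.

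\begin{theorem}[Two-site localization]\label{th:two}
\leavevmode
\begin{enumerate}
\item[(i)] Under \eqref{H} or \eqref{L}, we have $p_N^{(1)}+p_N^{(2)}\to1$ almost surely and $p_N^{(1)}\to1$ in probability.
\item[(ii)] If $\liminf_{r\to\infty}h(r)/Q(r)>\theta_c$, there is a constant $c>0$ such that, almost surely, $\limsup_N N^{-1}\sum_{m=1}^Np_m^{(1)}\le1-c$. In particular, $p_N^{(1)}$ does not tend to $1$ in probability.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $Q(r)=r^\gamma$ with $\gamma>0$. Then localization at two sites almost surely, and at one site in probability, holds for every $\gamma$. Almost sure localization at one site holds if and only if $\gamma<1/2$.

If instead $Q(r)=e^{\theta r}$ for $r\ge0$, localization at one site in probability holds for $\theta<\theta_c$ and fails for $\theta>\theta_c$.
\end{corollary}

The last statement contrasts with the continuous-time model \cite{BKS}. There, localization at one site for double-exponential potentials has been obtained after adding random traps \cite{MPS}.

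\begin{remark}\label{rem:limits}
Some regularity is needed in Theorem~\ref{th:one}. Let $b_j:=\exp(2^j)$, and let $h(r)$ equal $1+1/r$ on the intervals $[b_j,b_j+(\log b_j)^2]$ and $1/r$ elsewhere. Then $Q(r)=O((\log r)^2)$, so (d) holds, but (b) fails by Proposition~\ref{pr:soft} below.

We do not know whether (c) implies (a) without any further assumption. The critical case of Theorem~\ref{th:two} is settled only in part: if $\kappa_1<\kappa$, then (i) also holds for $Q(r)=e^r$, see Remark~\ref{rem:crit}.
\end{remark}

\subsection{Further properties}

For heavy tails, the failure of (a) can be described exactly.

\begin{theorem}\label{th:limit}
Assume \eqref{eq:dec} and $\int_{r_0}^\infty h^2=\infty$. Almost surely, the set of limit points of the sequence $p_N^{(1)}$ is the interval $[\frac12,1]$.
\end{theorem}

For Weibull potentials the localization site is sub-ballistic, so ballistic growth is not needed for (a). The limit law has the same shape as in continuous time \cite{ST,FM}.

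\begin{proposition}\label{pr:loc}
If $Q(r)=r^\gamma$ with $\gamma\in(0,1)$, then $(\gamma d\log N)\,\rw_N/N$ converges in distribution to the law $2^{-d}e^{-|x|}\,\dd x$ on $\R^d$.
\end{proposition}

\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:env} collects the estimates on the potential.
\item Section~\ref{sec:path} describes the typical trajectories.
\item Section~\ref{sec:two} proves Theorem~\ref{th:two}(i).
\item Section~\ref{sec:one} proves the sufficiency part of Theorem~\ref{th:one}.
\item Section~\ref{sec:fail} completes Theorem~\ref{th:one} and proves Theorems~\ref{th:limit} and~\ref{th:two}(ii).
\item The appendices contain the routine proofs and that of Proposition~\ref{pr:loc}.
\end{itemize}
We take three ideas from \cite{CCP}: sorting trajectories by the best site they visit, comparing them with trajectories that stop at that site, and varying one value of $\xi$ while the others are frozen. The last one is also the principle of the isolation lemma of \cite{MVV}. Our use of separated peaks, local growth rates and a variational constant follows the continuous-time theory \cite{GM,GKM,FM,BKS}. Integration by parts in the disorder is a known tool for polymers, see e.g.\ \cite{CY}. Here it takes the form of inequality \eqref{eq:var}, which yields the sharp threshold without locating $\rw_N$.

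\section{Asymptotic estimates for the environment}\label{sec:env}

We say that a property holds \emph{eventually} if, almost surely, it holds for all large $N$. The letters $c,C$ denote positive deterministic constants that may change from line to line. Given $N$, we always let $n$ be the power of $2$ such that $n/2<N\le n$.

For $s\in[0,\frac14)$ and $n$ large, let $a_s$ be the smallest solution of $Q(a_s)=(d-s)\log n$, and set
\[
\Pi_s:=\{x\in\cB_n:\xi(x)>a_s\},\qquad X_n:=\max_{x\in\cB_n}\xi(x).
\]
The next two lemmas are proved in Appendix~\ref{ap:env}.

\begin{lemma}\label{le:env}
Fix $s\in(0,\frac14)$ and $M\in\N$. Eventually:
\begin{enumerate}
\item[(a)] $\Pi_s$ contains a site $x$ with $|x|\le n^{1-s/(2d)}$;
\item[(b)] $|\Pi_s|\le n^{2s}$, and the points of $\Pi_s$ are at distance more than $n^{1-3s}$ from each other and from the origin;
\item[(c)] $\sum_{z\in x+\cB_M}Q(\xi(z))\le(d+s)\log n$ for all $x\in\cB_n$;
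\item[(d)] if $h$ is bounded, $|\xi(x)-\xi(y)|>n^{-3s}$ for all distinct $x,y\in\Pi_s$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:peierls}
Let $\xi$ be any i.i.d.\ real field and let $\eta>0$. There is $K<\infty$ such that, almost surely for all large $k$, every self-avoiding path $(0=\omega_0,\dots,\omega_k)$ has at most $\eta k$ indices $i\ge1$ with $\xi(\omega_i)>K$.
\end{lemma}

We set $f_N:=N^{-1}\log U_N$, $\ell_N(x):=\sum_{i=1}^N\ind_{\{S_i=x\}}$ and $N_x:=N+1-|x|$. Going to $x\in\cB_N\setminus\{0\}$ along a shortest path and staying there gives
\begin{equation}\label{eq:lb}
Nf_N\ge N_x\,\xi(x)+(N-|x|)\log\kappa-c_0|x|\ge N_x\,\xi(x)-c_0N.
\end{equation}
In particular $f_N\to\infty$ almost surely. By the definition of $\bP_N$,
\begin{equation}\label{eq:energy}
\bP_N\big(H_N<N(f_N-1)\big)\le e^{-N}.
\end{equation}

Under \eqref{H} we have $(\log Q)'\le C/r$, hence $a_{s/2}\ge(1+c)a_s$ with $c=c(s)>0$. Under \eqref{L} we have $X_n\le n^{o(1)}$ almost surely, by Markov's inequality and the Borel--Cantelli lemma. Combining these facts with \eqref{eq:lb} and Lemma~\ref{le:env}(a), we get for each $s\in(0,\frac14)$, eventually,
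\begin{equation}\label{eq:f}
f_N\ge a_s+2\quad\text{under \eqref{H}},\qquad f_N\ge a_s+\log\kappa-o(1)\quad\text{under \eqref{L}}.
\end{equation}

\section{Path properties}\label{sec:path}

We fix $\eps:=1/100$ and call the points of $\Pi:=\Pi_\eps$ \emph{peaks}. The \emph{weight} of a path $(z_0,\dots,z_m)$ is $\prod_{i=1}^m\kappa(z_i-z_{i-1})e^{\xi(z_i)}$. It is multiplicative under concatenation. This section is devoted to the following result.

\begin{proposition}\label{pr:path}
Assume \eqref{H} or \eqref{L}. Eventually, there are a total order $\prec$ on $\Pi$ and sets of trajectories $\cA_y$, $y\in\Pi$, such that, with $q(y):=\bP_N(\cA_y)$:
\begin{enumerate}
\item[(i)] on $\cA_y$ we have $S_N=y$ and $\ell_N(x)=0$ for all $x\succ y$;
\item[(ii)] $\sum_{y\in\Pi}q(y)\to1$ almost surely;
\item[(iii)] $\bE_N[\ell_N(y)\,|\,\cA_y]\ge N^{-1/3}N_y$ whenever $q(y)>0$.
\end{enumerate}
Under \eqref{H} we have in addition, whenever $q(y)>0$,
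\begin{equation}\label{eq:loctime}
\bE_N[\ell_N(y)\,|\,\cA_y]\ge\frac{Nf_N}{2\xi(y)}-N^{1/4},
\end{equation}
and the right hand side is at least $Nf_N/(4\xi(y))$ if $N_y>N^{1/3}$.
\end{proposition}

\subsection{Proof under \eqref{H}}\label{sec:H}

We order the peaks by increasing value of $\xi$. Set $D_n:=a_\eps-a_{2\eps}$. The integral of $h$ over $[a_{2\eps},a_\eps]$ equals $\eps\log n$ and $h\to0$, so $D_n/\log n\to\infty$.

A \emph{route} is a self-avoiding path $\omega=(0=\omega_0,\dots,\omega_k)$, with $1\le k\le N$, such that $\xi(\omega_i)<t:=\xi(\omega_k)$ for all $i<k$. A trajectory \emph{follows} $\omega$ if it becomes $\omega$ when its lazy steps are deleted. Let $m_i$ be the number of lazy steps at $\omega_i$. The total weight of the trajectories that follow $\omega$ is
\begin{equation}\label{eq:Z}
Z_N(\omega)=\p(\omega)\,\kappa^{N-k}e^{E_N(\omega)}\sum_{m_0+\dots+m_{k-1}\le N-k}\ \prod_{i<k}e^{-m_i(t-\xi(\omega_i))},
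\end{equation}
where $\p(\omega):=\prod_i\kappa(\omega_i-\omega_{i-1})$ and $E_N(\omega):=\sum_{i=1}^k\xi(\omega_i)+(N-k)t$. The sum of $\p(\omega)$ over the routes with a given endpoint is at most $1$, because they describe disjoint ways of first reaching it.

\smallskip\noindent\emph{Step 1: the polymer follows a route.} We claim that, almost surely,
\begin{equation}\label{eq:route}
\bP_N(S\text{ follows a route ending in }\Pi)\to1.
\end{equation}
By \eqref{eq:energy} and \eqref{eq:f} we may discard the trajectories that avoid $\Pi$. Let $S$ be any other trajectory, let $y$ be its highest site and let $t:=\xi(y)$. Erasing loops chronologically up to the first visit to $y$ gives a route $\omega$. Then $S$ consists of the steps of $\omega$, a loop $\sigma_i$ at each $\omega_i$ with $i<k$, and a final path $\sigma_k$ starting at $y$.

Delete those $\sigma_i$ that are not constant, and append the same number of lazy steps at $y$. This gives a trajectory $S'$ that follows $\omega$. We can recover $S$ from $S'$ together with the deleted pieces and their indices. The ratio of the weights of $S$ and $S'$ is the product, over the deleted pieces $\sigma$, of
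\[
v(\sigma):=\text{weight}(\sigma)\,(\kappa e^t)^{-\text{length}(\sigma)}.
\]

Suppose that a deleted piece makes $j\ge1$ jumps. No two sites of $\Pi_{2\eps}$ are adjacent, and $j=1$ is possible only for $\sigma_k$, which starts in $\Pi_{2\eps}$. Hence at least $j/3$ jumps land outside $\Pi_{2\eps}$, at sites where $\xi\le t-D_n$. Each lazy step contributes at most $1$ to $v(\sigma)$, and the lazy steps can be placed in at most $(N+1)^{j+1}$ ways. For a given index, the sum of $v(\sigma)$ over all possible deleted pieces is therefore at most
\[
\delta_N:=\sum_{j\ge1}(N+1)^{j+1}\kappa^{-j}e^{-jD_n/3}=o(1/N).
\]
The trajectories with at least one deleted piece thus have total weight at most $((1+\delta_N)^{N+1}-1)U_N=o(U_N)$. This proves \eqref{eq:route}.

\smallskip\noindent\emph{Step 2: the local time.} Let $\cA_y$ be the set of trajectories that follow a route $\omega$ ending at $y$ with $E_N(\omega)\ge N(f_N-1)$. Property (i) is clear. Since $H_N(S)\le E_N(\omega)$ when $S$ follows $\omega$, property (ii) follows from \eqref{eq:route} and \eqref{eq:energy}.

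For any route ending in $\Pi$, Lemma~\ref{le:env}(b),(d) with $s=2\eps$ gives
\begin{equation}\label{eq:geom}
\sum_{i<k}\frac1{e^{t-\xi(\omega_i)}-1}\le n^{4\eps}n^{6\eps}+\frac N{e^{D_n}-1}\le2n^{1/10}.
\end{equation}
By \eqref{eq:Z}, given that $S$ follows $\omega$, the numbers $m_0,\dots,m_{k-1}$ are independent geometric variables conditioned on their sum being at most $N-k$. The conditioning lowers the mean of the sum, so this mean is at most $2n^{1/10}$. Moreover $\ell_N(y)=N+1-k-\sum_{i<k}m_i$.

It remains to bound $N-k$ from below. As $k\ge|y|>n^{1-3\eps}$, Lemma~\ref{le:peierls} applies, and with $\eta=1/4$ it gives
\[
E_N(\omega)\le KN+\tfrac14Na_\eps+(n^{2\eps}+N-k)\,t.
\]
If $E_N(\omega)\ge N(f_N-1)$, then $a_\eps\le f_N\to\infty$ yields $(n^{2\eps}+N-k)t\ge Nf_N/2$. This proves \eqref{eq:loctime}.

By \eqref{eq:lb} we have $Nf_N/\xi(y)\ge N_y/2$ eventually. If $N_y>N^{1/3}$, the right hand side of \eqref{eq:loctime} is therefore at least $Nf_N/(4\xi(y))\ge N_y/8$, and (iii) follows. If $N_y\le N^{1/3}$, then (iii) holds because $\ell_N(y)\ge1$ on $\cA_y$.\qed

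\smallskip
We record a bound for later use. By \eqref{eq:geom}, the sum in \eqref{eq:Z} is at most $\exp(2n^{1/10})\le e^k$. Lemma~\ref{le:peierls} then shows that, for each $\eta>0$, eventually every route ending in $\Pi$ satisfies
\begin{equation}\label{eq:Zub}
Z_N(\omega)\le\p(\omega)\,\kappa^N\exp\big((N-(1-\eta)k)\,t\big).
\end{equation}

\subsection{Proof under \eqref{L}}

Fix $\theta<\theta_c$ such that $h\le\theta Q$ on $[r_0,\infty)$. Then
\begin{equation}\label{eq:Qgrowth}
Q(r')/Q(r)\le e^{\theta(r'-r)}\qquad\text{for }r'\ge r\ge r_0.
\end{equation}
We first show that the weight grows strictly more slowly away from the high sites.

\begin{lemma}\label{le:off}
For each $s\in(0,\frac14)$ there are $\eta_s,C_s>0$ such that eventually, for all $x\in\cB_n$ and $m\ge0$,
\[
\e_x\big[e^{H_m};\,S_1,\dots,S_m\in\cB_n\setminus\Pi_s\big]\le C_s\,e^{m(f_N-2\eta_s)}.
\]
\end{lemma}

\begin{proof}
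Set $V:=e^{\xi-a_s}\ind_{\cB_n\setminus\Pi_s}\le1$ and $\sigma:=d/(d-s)\in(1,2)$. By \eqref{eq:Qgrowth}, $V(z)^\theta\le Q(\xi(z))/Q(a_s)+o(1)$. Apply Lemma~\ref{le:env}(c) with an arbitrarily small parameter. For fixed $M$, and uniformly in $x\in\cB_n$, the restriction $V_x$ of $V$ to $x+\cB_M$ satisfies
\begin{equation}\label{eq:Vx}
\textstyle\sum_zV_x(z)^\theta\le\sigma+o(1).
\end{equation}
The supremum in \eqref{eq:thetac} is attained, by continuity in $\theta$, and $V^{\theta_c}\le V^\theta$. Hence $\varrho(V_x)\le\varrho_0+o(1)$, where $\varrho_0:=\kappa\sigma^{1/\theta_c}$. Define $\eta>0$ by $\varrho_0e^{5\eta}=\kappa\sigma^{1/\theta}$. By \eqref{eq:f} with an arbitrarily small parameter, and by \eqref{eq:Qgrowth},
\begin{equation}\label{eq:fgap}
f_N\ge a_s+\log\varrho_0+5\eta-o(1).
\end{equation}

There is $w\in\R^d$ such that $\kappa(z)=e^{w\cdot z}\bar\kappa(z)$. Choose $\delta>0$ with $\delta|w|\le\eta$, and let $\bar P:=(\bar\kappa(x-y))_{x,y}$, an operator of norm at most $1$ on $\ell^2$. The entries of $(\bar PV_x)^M$ are at most $\varrho(V_x)^{M-1}$. So the paths with $|S_M-x|\le\delta M$ contribute at most $|\cB_M|e^{\eta M}\varrho(V_x)^{M-1}$ to $\e_x[\prod_{i=1}^MV(S_i)]$.

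Any other path visits $j:=\lceil\delta M\rceil$ distinct sites at positive times. By \eqref{eq:Vx} and the arithmetic-geometric mean inequality, its product is at most $(2/j)^{j/\theta}$, which is superexponentially small in $M$. We can therefore fix $M$ such that, eventually,
\[
\e_x\Big[\prod_{i=1}^MV(S_i)\Big]\le(\varrho_0e^{2\eta})^M\qquad\text{for all }x\in\cB_n.
\]
The Markov property and $V\le1$ give the bound $C(\varrho_0e^{2\eta})^m$ for every length $m$. We conclude by \eqref{eq:fgap}, with $\eta_s:=\eta$.
\end{proof}

\begin{remark}\label{rem:crit}
This is the only place where $\theta<\theta_c$ is used. If $\kappa_1<\kappa$ and $h\le Q$, we may take $\theta=1$ and $\varrho_0:=(\kappa_1^2\sigma^2+(\kappa^2-\kappa_1^2)\sigma)^{1/2}<\kappa\sigma$, by \eqref{eq:HS} below. Theorem~\ref{th:two}(i) then holds in this case too, provided all moments are finite.
\end{remark}

From now on $\eta:=\eta_\eps$, and all paths stay in $\cB_n$. A \emph{sojourn} at a peak $x$ is a loop at $x$, possibly of length zero, that meets no other peak. Let $g_x(m)$ be the total weight of the sojourns of length $m$. This sequence is supermultiplicative, so $\lambda_x:=\lim_m m^{-1}\log g_x(m)$ exists and $g_x(m)\le e^{m\lambda_x}$. Clearly $\xi(x)+\log\kappa\le\lambda_x\le\xi(x)$. We order the peaks by increasing value of $\lambda_x$, breaking ties arbitrarily. We call $x$ \emph{deep} if $\lambda_x\ge f_N-\eta$.

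\smallskip\noindent\emph{Step 1: a renewal estimate.} We claim that, for every deep peak $x$ and every $m\ge0$,
\begin{equation}\label{eq:renewal}
c\,e^{m\lambda_x}\le g_x(m)\le e^{m\lambda_x}.
\end{equation}
Set $\hat g(m):=e^{-m\lambda_x}g_x(m)$, and let $\phi(m)$ be the part of $\hat g(m)$ that comes from the sojourns first returning to $x$ at time $m$. Then $\phi(1)\ge\kappa$, and $\phi(m)\le Ce^{-\eta m}$ by Lemma~\ref{le:off}. The series $\sum\hat g(m)z^m=(1-\sum\phi(m)z^m)^{-1}$ has radius of convergence $1$, which forces $\sum\phi(m)=1$. Hence
\[
\sum_{j=0}^m\hat g(m-j)\sum_{i>j}\phi(i)=1.
\]
For a large constant $J$, the terms with $j>J$ add up to at most $1/2$. So $\hat g(m-j)\ge1/(2J+2)$ for some $j\le J$, and $\hat g(m)\ge\kappa^J/(2J+2)$.

\smallskip\noindent\emph{Step 2: time spent at deep peaks.} A trajectory that meets $\Pi$ splits uniquely into an initial piece, maximal sojourns, \emph{transits} joining two distinct peaks, and a final piece. The initial piece, the transits and the final piece meet $\Pi$ only at their ends.

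Fix $\lambda\ge f_N-\eta$ and discount the weight of each path of length $m$ by $e^{-\lambda m}$. By Lemmas~\ref{le:off} and~\ref{le:env}(b), the total discounted weights are at most:
\begin{itemize}
\item $Ce^{X_n}$ for the initial pieces;
\item $\delta_n':=C\exp(X_n-\eta n^{1-3\eps})$ for the transits out of a given peak;
\item $Ce^{-\eta m}$ for the paths of length $m$ from a given site that avoid $\Pi$ at positive times;
\item $1$ for the sojourns of a given length at a given peak $x$ with $\lambda_x\le\lambda$.
\end{itemize}
Since $X_n\le n^{o(1)}$, the quantity $\delta_n'$ decays faster than any power of $n$.

Take $\lambda=f_N-\eta'$ with $\eta'\in(0,\eta]$ fixed. Consider the trajectories whose sojourns at peaks with $\lambda_x\ge\lambda$ last less than $N^{1-\eps}$ in total. Their discounted weight is at most
\[
C+Ce^{X_n(1+N^{1-\eps})}(N+1)\sum_{k\ge0}\big((N+1)\delta'_n\big)^k=e^{o(N)},
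\]
whereas $e^{-\lambda N}U_N=e^{\eta'N}$. Their probability therefore tends to $0$. We draw two consequences, each valid with $\bP_N$-probability tending to $1$.

First, taking $\eta'=\eta$, the total length $L$ of the sojourns at deep peaks is at least $N^{1-\eps}$. Second, for any fixed $s\in(0,\eps)$, the $\prec$-largest visited peak $y^*$ is deep and belongs to $\Pi_s$. To see this, take $\eta'=\min(\eta,\eta_s)$, and note that a peak $x\notin\Pi_s$ has $\lambda_x\le f_N-2\eta_s$ by Lemma~\ref{le:off}.

\smallskip\noindent\emph{Step 3: the endpoint.} Let $y\in\Pi_s$ be deep and let $z$ be a neighbor of $y$. Lemma~\ref{le:env}(c) gives $Q(\xi(z))\le2s\log n$. By \eqref{eq:Qgrowth}, eventually
\[
e^{\xi(z)-\xi(y)}\le\beta_s:=\big(2s/(d-s)\big)^{1/\theta}.
\]
Consider the paths of length $m\in[1,N]$ from $y$ that never return to $y$ and avoid the peaks $x\succ y$. We use the bounds of Step 2 with $\lambda=\lambda_y$, treating the first step separately for the paths that avoid $\Pi$. The total weight is at most $Ce^{m\lambda_y}(\beta_se^{-\eta m}+N\delta_n')$.

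On the other hand, $u_N(y)\ge c\,e^{m\lambda_y}u_{N-m}(y)$ by \eqref{eq:renewal}. Summing over the time $N-m$ of the last visit to $y$, we get
\[
\bP_N(y^*=y,\ S_N\ne y)\le C(\beta_s+N^2\delta_n')\,p_N(y),
\]
with $C$ independent of $s$. We sum over $y$, then let $N\to\infty$ and $s\to0$, and obtain $\bP_N(S_N=y^*)\to1$. Hence (i) and (ii) hold for
\[
\cA_y:=\{S_N=y^*=y,\ L\ge N^{1-\eps}\}.
\]

\smallskip\noindent\emph{Step 4: the local time.} On $\cA_y$, condition on all the pieces except the sojourns at deep peaks. This fixes $L$ and the sites $x_1,\dots,x_k=y$ of these sojourns, and $k\le1+n^{3\eps}$ by Lemma~\ref{le:env}(b). Their lengths $(m_1,\dots,m_k)$ have a law proportional to $\prod_ig_{x_i}(m_i)$ on the set $\{\sum_im_i=L\}$.

If $m_i>m_k$, exchanging $m_i$ and $m_k$ multiplies this product by at least $c^2$, by \eqref{eq:renewal} and $\lambda_{x_i}\le\lambda_y$. So the mean of $m_i$ is at most $1+c^{-2}$ times the mean of $m_k$. It follows that the mean of $m_k$ is at least $c'L/k\ge c''N^{1-4\eps}$.

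A sojourn of length $m$ at $y$ visits $y$ on average $\sum_{j=1}^mg_y(j)g_y(m-j)/g_y(m)\ge c^2m$ times. Hence $\bE_N[\ell_N(y)\,|\,\cA_y]\ge N^{2/3}$ eventually, which implies (iii).\qed

\section{Almost sure localization at two points}\label{sec:two}

We now prove Theorem~\ref{th:two}(i). Set
\[
\Sigma_2:=\sum_{x\prec y}q(x)q(y),\qquad\Sigma_3:=\sum_{z\prec x\prec y}q(z)q(x)q(y).
\]
If $q_1\ge q_2\ge\dots$ are the ordered values of $q$, then $k!\,\Sigma_k\ge(\sum_{i\ge k}q_i)^k$ for $k=2,3$. Moreover $q(y)\le p_N(y)$. By Proposition~\ref{pr:path}(ii), it is enough to show that $\Sigma_2\to0$ in probability and $\Sigma_3\to0$ almost surely.

For $y\in\cB_N$ let $\pi(y):=\bP_N(\ell_N(y)>0)$. The weight of the trajectories that avoid $y$ does not depend on $\xi(y)$, so
\begin{equation}\label{eq:deriv}
\pi'(y):=\frac{\partial\pi(y)}{\partial\xi(y)}=(1-\pi(y))\,\bE_N[\ell_N(y)].
\end{equation}
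Under both \eqref{H} and \eqref{L} we have $h\le CQ$. The density of $\xi(y)$ on $(a_\eps,\infty)$ is therefore at most $CN^{\eps-d}\log N$. As $\pi(y)\in[0,1]$, we get
\begin{equation}\label{eq:wegner}
\bbE\big[\pi'(y)\ind_{\{\xi(y)>a_\eps\}}\,\big|\,\xi(z),\,z\ne y\big]\le CN^{\eps-d}\log N.
\end{equation}
For $x\ne y$, define $\pi_y(x)$ and $\pi'_y(x)$ in the same way under the law $\bP_N(\,\cdot\,|\,\ell_N(y)=0)$. These quantities do not depend on $\xi(y)$, and they satisfy the analogues of \eqref{eq:deriv} and \eqref{eq:wegner}.

Let $\Lambda_y:=N^{-1/3}N_y$. Proposition~\ref{pr:path} gives, for $x\prec y$,
\begin{gather*}
q(y)\le\frac{\bE_N[\ell_N(y)]}{\Lambda_y},\qquad
q(x)\le(1-\pi(y))\,\frac{\bE_N[\ell_N(x)\,|\,\ell_N(y)=0]}{\Lambda_x},\\
\sum_{z\prec y}q(z)\le1-\pi(y),\qquad\sum_{z\prec x}q(z)\le1-\pi_y(x).
\end{gather*}
Hence, eventually,
\[
\Sigma_2\le\sum_{y\in\Pi\cap\cB_N}\frac{\pi'(y)}{\Lambda_y},\qquad
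\Sigma_3\le\sum_{x\ne y\in\Pi\cap\cB_N}\frac{\pi'(y)\,\pi'_y(x)}{\Lambda_y\Lambda_x}.
\]
Note that $\sum_{y\in\cB_N}1/N_y\le CN^{d-1}\log N$. By \eqref{eq:wegner}, the first bound has expectation at most $CN^{\eps-2/3}(\log N)^2\le N^{-3/5}$ for large $N$. Integrating first over $\xi(y)$ and then over $\xi(x)$, we see that the second bound has expectation at most $N^{-6/5}$. This is summable in $N$, and the proof is complete.\qed

\section{Almost sure localization at one point}\label{sec:one}

In this section we assume $h=O(Q/r)$ and condition (d) of Theorem~\ref{th:one}, and we prove (a). Since $Q(r)^2/r\le\int_r^\infty(Q(t)/t)^2\,\dd t\to0$, assumption \eqref{H} holds. By the previous section, it suffices to show that, almost surely,
\[
\Sigma:=\sum_{y\in\Pi}q(y)(1-\pi(y))\to0,
\]
because $\Sigma_2\le\Sigma$.

\subsection{Step 1: two integrations by parts}

Freeze the potential outside $y$, and let $m(t)$ be the value of $\bE_N[\ell_N(y)]$ when $\xi(y)=t$. Then $m'(t)=\Var_N(\ell_N(y))$, the variance under $\bP_N$. The density of $\xi(y)$ divided by $h$ is its tail, and
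\[
\int_{r_0}^\infty m'(t)\,\bbP(\xi(y)>t)\,\dd t\le\bbE[m(\xi(y))].
\]
Summing over $y$ and using $\sum_y\ell_N(y)=N$, we obtain the basic inequality
\begin{equation}\label{eq:var}
\bbE[W_N]\le N,\qquad\text{where}\qquad W_N:=\sum_{y\in\cB_N}\frac{\Var_N(\ell_N(y))}{h(\xi(y))}\,\ind_{\{\xi(y)>r_0\}}.
\end{equation}

Next let $Y_N:=\max\{\xi(x):0<|x|\le N/2\}$. For $y\in\cB_N$ with $|y|>N/2$, set
\[
W_N(y):=\frac{\pi'(y)}{h(\xi(y))}\,\ind_{\{\xi(y)>\max(Y_N,r_0)\}}.
\]
Integrating over $\xi(y)$ and then using exchangeability, we get
\begin{equation}\label{eq:var2}
\bbE[W_N(y)]\le\bbE[e^{-Q(Y_N)}]=\bbP(\xi(y)>Y_N)\le CN^{-d}.
\end{equation}

\subsection{Step 2: conclusion}

By Lemma~\ref{le:env}(c), eventually $h(\xi(y))\le C(\log N)/\xi(y)$ for every peak $y$. By \eqref{eq:lb} and \eqref{eq:f}, eventually $f_N\ge\max(Y_N/3,a_\eps)$. We split the peaks with $q(y)>0$ into three groups.

\smallskip\noindent\emph{Case $\xi(y)\le Y_N$.} Here \eqref{eq:loctime} gives $\bE_N[\ell_N(y)\,|\,\cA_y]\ge N/7$. By the Cauchy--Schwarz inequality, $\bE_N[\ell_N(y)]^2\le\pi(y)\bE_N[\ell_N(y)^2]$. Therefore
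\[
\Var_N(\ell_N(y))\ge(1-\pi(y))\,\bE_N[\ell_N(y)^2]\ge q(y)(1-\pi(y))\,(N/7)^2.
\]
These peaks contribute at most $CW_N(\log N)/(N^2a_\eps)$ to $\Sigma$.

\smallskip
In the other two cases $\xi(y)>Y_N$, so $|y|>N/2$, and \eqref{eq:deriv} gives
\begin{equation}\label{eq:case}
q(y)(1-\pi(y))\le W_N(y)\,\frac{h(\xi(y))}{\bE_N[\ell_N(y)\,|\,\cA_y]}.
\end{equation}

\noindent\emph{Case $\xi(y)>Y_N$ and $N_y>N^{1/3}$.} The denominator in \eqref{eq:case} is at least $Nf_N/(4\xi(y))$. The fraction is thus at most $C(\log N)/(Na_\eps)$.

\smallskip\noindent\emph{Case $\xi(y)>Y_N$ and $N_y\le N^{1/3}$.} Since $1\le\ell_N(y)\le N_y$ on $\cA_y$, relation \eqref{eq:loctime} forces $\xi(y)\ge N^{2/3}$. The fraction in \eqref{eq:case} is thus at most $CN^{-2/3}\log N$. There are $O(N^{d-2/3})$ sites in $\cB_N$ with $N_y\le N^{1/3}$.

\smallskip
By \eqref{eq:var} and \eqref{eq:var2}, $\Sigma$ is eventually bounded by a random variable whose expectation is at most
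\[
C\,\frac{\log N}{Na_\eps}+C\,\frac{\log N}{N^{4/3}}.
\]
It remains to check that the first term is summable. Write $a^{(k)}$ for the value of $a_\eps$ when $n=2^k$, so that $Q(a^{(k)})=(d-\eps)k\log2$. Summing over dyadic blocks, we find
\[
\sum_k\frac k{a^{(k)}}=\int_{r_0}^\infty\Big(\sum_{k:\,a^{(k)}\le r}k\Big)\frac{\dd r}{r^2}\le C\int_{r_0}^\infty\frac{Q(r)^2}{r^2}\,\dd r<\infty.
\]
Hence $\Sigma\to0$ almost surely.\qed

\section{Absence of localization at one point}\label{sec:fail}

\subsection{Proof of Theorem~\ref{th:limit}}

By Theorem~\ref{th:two}(i), all limit points lie in $[\frac12,1]$. We must produce infinitely many times at which two sites share the mass in a prescribed ratio.

\smallskip\noindent\emph{Step 1: choice of the levels.} Let $\mathcal G_0:=\{b\ge r_0:h(2b)\ge h(b)/2\}$. For every $A>r_0$,
\[
\int_{2r_0}^{2A}h^2=2\int_{r_0}^Ah(2b)^2\,\dd b\le2C_h^2\int_{\mathcal G_0}h^2+\frac12\int_{r_0}^Ah^2.
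\]
Letting $A\to\infty$, we see that $\int_{\mathcal G_0}h^2=\infty$. The same holds for $\mathcal G:=\{b\in\mathcal G_0:h(b)\ge b^{-2/3}\}$.

The integral of $h^2$ over a slice $\mathcal G\cap\{i\le Q<i+1\}$ is at most the supremum of $h$ on that slice. In each non-empty slice, pick a point where $h$ is at least half this supremum. Then keep only the indices $i$ in a suitable residue class modulo a large integer. We obtain points $b_j\in\mathcal G$ such that
\[
\sum_jh(b_j)=\infty,\qquad Q(b_{j+1})-Q(b_j)>\max(12C_h,\,d\log5).
\]
We set
\[
\Delta_j:=1/h(b_j),\qquad R_j:=e^{Q(b_j)/d},\qquad T_j:=R_jb_j/\Delta_j,\qquad I_j:=(b_j+5\Delta_j,\,b_j+12\Delta_j],
\]
and drop the index $j$ when no confusion can arise. As $j\to\infty$ we have $\Delta\to\infty$ and $R/T=\Delta/b\to0$. Discarding finitely many $j$, we may assume that $12\Delta\le b$. On $[b,2b]$ we have
\begin{equation}\label{eq:flat}
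\frac1{2C_h\Delta}\le h\le\frac{C_h}\Delta.
\end{equation}
In particular the intervals $[b_j,b_j+12\Delta_j]$ are disjoint. Also $7R_{j+1}>30R_j$.

\smallskip\noindent\emph{Step 2: two competing sites.} Define a coarser i.i.d.\ field $\hat\xi\ge\xi$ by setting $\hat\xi(z):=\max I_j$ if $\xi(z)\in I_j$ for some $j$, and $\hat\xi(z):=\xi(z)$ otherwise. Since $Q(\hat\xi)\le Q(\xi)+12C_h$, we have $\bbP(\hat\xi(0)>r)\le Ce^{-Q(r)}$. Let $\Gamma_j$ be the event that there are sites $x,y$ with
\begin{gather*}
R\le|x|\le2R,\quad \hat\xi(x)\in(b+3\Delta,b+4\Delta],\qquad 7R\le|y|\le8R,\quad\hat\xi(y)=b+12\Delta,\\
\hat\xi(z)\le b+\frac{\Delta|z|}{30R}\qquad\text{for all }z\in\cB_{2T}\setminus\{x,y\}.
\end{gather*}
The sites $x,y$ are then unique. By \eqref{eq:flat}, the conditions on $\hat\xi(x)$ and $\hat\xi(y)$ each have probability at least $cR^{-d}$. The condition at $z$ fails with probability at most $CR^{-d}e^{-c|z|/R}$, and these bounds have a bounded sum. Summing over $(x,y)$ gives $\bbP(\Gamma_j)\ge c_1>0$ for large $j$.

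We claim that
\begin{equation}\label{eq:div}
\Xi:=\sum_jh(b_j)\ind_{\Gamma_j}=\infty\qquad\text{almost surely}.
\end{equation}
Changing finitely many values of $\xi$ affects only finitely many $\Gamma_j$, so $\{\Xi=\infty\}$ is a tail event. If it had probability zero, we could find $M$ with $\bbP(\Xi\le M)\ge1-c_1/2$. Then $M\ge\sum_jh(b_j)\bbP(\Gamma_j\cap\{\Xi\le M\})=\infty$, a contradiction.

\smallskip\noindent\emph{Step 3: the ratio of the masses.} Work on $\Gamma_j$ with $j$ large, and let $N\in[T,2T]$. For $z\in\{x,y\}$, let $Z_N(z)$ be the sum of $Z_N(\omega)$ over the routes to $z$ with $k\le30R$ steps (see Section~\ref{sec:H}). Every shortest path to $z$ is such a route.

Along these routes $\xi(z)-\xi(\omega_i)\ge\Delta$ for $i<k$, so the sum in \eqref{eq:Z} lies between $1$ and $2^k$. Lemma~\ref{le:peierls}, applied to $\hat\xi$, gives $\sum_i\xi(\omega_i)=o(Rb)$. Write $\xi(z)=b+u_z\Delta$ and recall that $T\Delta=Rb$. We obtain
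\begin{equation}\label{eq:score}
\log Z_N(z)=N(b+\log\kappa)+Rb\Big(\frac NT\,u_z-\frac{|z|}R+o(1)\Big).
\end{equation}
For almost every $\hat\xi$, this is uniform in $N$ and in the fields $\xi$ compatible with $\hat\xi$. In particular $U_N\ge Z_N(x)\ge\kappa^Ne^{Nb+Rb/2}$.

Any other route ending in $\Pi$ satisfies $(N-0.9k)t\le Nb$. Indeed, if it ends outside $\{x,y\}$, then $N(t-b)\le kb/15$. If it ends in $\{x,y\}$, then $N(t-b)\le24Rb$ and $k>30R$. By \eqref{eq:Zub} with $\eta=1/10$, these routes have total weight at most $|\cB_N|\kappa^Ne^{Nb}=o(U_N)$. Together with \eqref{eq:route}, this gives
\begin{equation}\label{eq:share}
p_N(x)+p_N(y)=1-o(1),\qquad p_N(y)=\frac1{1+e^{-G_N}}+o(1),\qquad G_N:=\log\frac{Z_N(y)}{Z_N(x)}.
\end{equation}

We now view $G_N$ as a function of $t=\xi(y)$ on the closure of $I_j$, with the other values frozen. The sets of routes do not depend on $t$, and neither does $Z_N(x)$. Hence $G_N$ is smooth and $0\le G_N'\le N\le2T$. By \eqref{eq:score},
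\begin{equation}\label{eq:ends}
G_N(b+5\Delta)\le-(1-o(1))Rb,\qquad G_N(b+12\Delta)\ge(1-o(1))Rb.
\end{equation}

Clearly $Z_{N+1}(y)\ge\kappa e^tZ_N(y)$. For the routes to $x$, the geometric variables in \eqref{eq:Z} have total mean at most $k\le(N-k)/2$. By Markov's inequality, the constrained sum in \eqref{eq:Z} is at least half the unconstrained one. Therefore $Z_{N+1}(x)\le2\kappa e^{\xi(x)}Z_N(x)$, and
\begin{equation}\label{eq:incr}
G_{N+1}(t)-G_N(t)\ge\Delta-\log2>2.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.} Fix $v\in\R$ and $\delta\in(0,1)$. By \eqref{eq:ends} and $G_N'\le2T$, each of the sets
\[
\{t\in I_j:|G_N(t)-v|<\delta\},\qquad N\in[T,2T]\cap\N,
\]
has length at least $\delta/T$. By \eqref{eq:incr} they are disjoint, so their union has length at least $\delta/2$.

Let $E_j$ be the event that $\Gamma_j$ holds and $\xi(y)$ lies in this union. It belongs to the $\sigma$-field $\cF_j$ generated by $\hat\xi$ and by the restriction of $\xi$ to $\cB_{30R_j}$. Given $\hat\xi$, the values of $\xi$ are independent, and by \eqref{eq:flat} the density of $\xi(y)$ on $I_j$ is at least $c/\Delta_j$. Since $|y|>30R_{j-1}$, almost surely for large $j$,
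\[
\bbP(E_j\,|\,\cF_{j-1})\ge c\,\delta\,h(b_j)\ind_{\Gamma_j}.
\]
By \eqref{eq:div}, these conditional probabilities have an infinite sum. L\'evy's conditional Borel--Cantelli lemma then shows that infinitely many $E_j$ occur, almost surely. This holds simultaneously for all rational $v$ and $\delta$, and the theorem follows from \eqref{eq:share}.\qed

\subsection{Hazard rates that do not vanish}

For any potential we have
\begin{equation}\label{eq:onestep}
\kappa e^{\xi(x)}u_N(x)\le u_{N+1}(x)\le e^{\xi(x)}U_N.
\end{equation}
Set $v_N:=\xi(\rw_N)$. Comparing the masses of $\rw_N$ and $\rw_{N+1}$ at time $N+1$, we get
\begin{equation}\label{eq:switch}
\rw_{N+1}\ne\rw_N\quad\Longrightarrow\quad e^{v_{N+1}-v_N}\big(1-p_{N+1}^{(1)}\big)\ge\kappa\,p_N^{(1)}p_{N+1}^{(1)}.
\end{equation}

\begin{proposition}\label{pr:soft}
Suppose that $h\ge c_h>0$ on the intervals $[b_j,b_j+(\log b_j)^2]$, for some sequence $b_j\to\infty$. Then $\bbP(p_N^{(1)}\to1)=0$.
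\end{proposition}

\begin{proof}
Consider a realization for which $p_N^{(1)}\to1$. By \eqref{eq:switch}, the sequence $v_N$ is non-decreasing for large $N$, and its non-zero increments tend to infinity. By \eqref{eq:onestep} we have $U_{N+1}\le(1+o(1))e^{v_{N+1}}U_N$ and $U_{2N}\ge(\kappa e^{v_N})^Np_N^{(1)}U_N$. Hence
\begin{equation}\label{eq:vN}
f_N-o(1)\le v_N\le2f_{2N}-f_N+c_0+o(1).
\end{equation}
We will find two late values of $v_N$ whose difference is bounded but not zero.

Let $b$ be large and such that $h\ge c_h$ on $[b,b+\frac12(\log b)^2]$. Set $R:=C_1e^{Q(b)/d}$ and $N(b):=\lceil bR\rceil$. Let $\Gamma(b)$ be the event that $\xi(x)>b$ for some $x\in\cB_R\setminus\{0\}$, and that
\[
\xi(z)\le b+C_2+|z|/(8R)\qquad\text{for all }z\in\cB_{2N(b)}.
\]
The first condition fails with probability at most $\exp(-cC_1^d)$. By a union bound, the second fails with probability at most $CC_1^d(e^{-c_hC_2}+b^de^{-c_h(\log b)^2/2})$. We fix $C_1$ and then $C_2$ so that $\bbP(\Gamma(b))\ge3/4$ for all such large $b$.

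Work on $\Gamma(b)$ and let $N\in\{N(b),2N(b)\}$. By \eqref{eq:lb}, $f_N\ge b-1-c_0$. For an upper bound, consider a trajectory and let $\rho:=\max_{i\le N}|S_i|$. If $\rho\le R$, then $H_N\le N(b+C_2+1)$. If $\rho>R$, apply Lemma~\ref{le:peierls} with $\eta=1/2$ to a loop-erasure that reaches distance $\rho$. The trajectory visits at least $\rho/2$ sites where $\xi\le K$, so
\[
H_N\le N\Big(b+C_2+\frac\rho{8R}\Big)-\frac\rho2(b-K)\le N(b+C_2).
\]
Thus $|f_N-b|\le C_3:=C_2+c_0+1$. By \eqref{eq:vN}, for large $b$ we get $|v_{N(b)}-b|\le C_4:=3C_3+c_0+1$.

On $\Gamma(b_j)\cap\Gamma(b_j+3C_4)$, the sequence $v_N$ therefore takes two values whose difference lies in $[C_4,5C_4]$. This can happen for only finitely many $j$. But the event that $\Gamma(b_j)\cap\Gamma(b_j+3C_4)$ occurs infinitely often is a tail event of probability at least $1/2$, so it has probability one.
\end{proof}

\subsection{Proof of Theorem~\ref{th:one}}

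Hardy's inequality, $\int_{r_0}^\infty(r^{-1}\int_{r_0}^rh)^2\,\dd r\le4\int_{r_0}^\infty h^2$, shows that (c) implies (d). Under \eqref{M}, condition (d) excludes $\liminf h>0$. So \eqref{H} holds, and Section~\ref{sec:one} gives (a). Clearly (a) implies (b). Finally, suppose that (c) fails. Then (b) fails, by Theorem~\ref{th:limit} if \eqref{eq:dec} holds, and by Proposition~\ref{pr:soft} if $\liminf h>0$. The last assertion of the theorem was proved in Section~\ref{sec:one}.\qed

\subsection{Proof of Theorem~\ref{th:two}(ii)}

Fix $\theta>\theta_c$ with $h\ge\theta Q$ on $[r_0,\infty)$. By \eqref{eq:thetac} and scaling, there is a finitely supported $V$ with $\nu:=\sum_zV(z)^\theta<1$ and $\kappa<\varrho(V)<1$. Let $a:=a_0$, so that $Q(a)=d\log n$ and $a=O(\log n)$. Lemma~\ref{le:env}(c) and $h\ge\theta Q$ give $X_n\le a+o(1)$.

For $z$ in the support of $V$ we have $Q(a+\log V(z))\le V(z)^\theta Q(a)$. A given translate of the support therefore satisfies $\xi\ge a+\log V$ with probability at least $n^{-d\nu}$. Fix $\nu'\in(\nu,1)$. The ball of radius $n^{\nu'}$ contains $cn^{d\nu'}$ disjoint translates, so eventually one of them has this property. Moreover
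\[
\sum_z\e_z\Big[\prod_{i=1}^{2m}V(S_i);\,S_{2m}=z\Big]\ge\varrho(V)^{2m},
\]
because the left hand side is the trace of the $2m$-th power of the matrix that defines $\varrho(V)$. Going to the good translate and making a loop there of length $N-O(n^{\nu'})$, we obtain $f_N\ge a+\log\varrho(V)-o(1)$. Setting $\zeta_m:=\log(U_{m+1}/U_m)-X_n\le0$ for $0\le m<N$, we thus have
\begin{equation}\label{eq:zeta}
\frac1N\sum_{m<N}\zeta_m\ge\log\varrho(V)-o(1).
\end{equation}

Fix $\delta>0$ so small that $\kappa':=(\kappa+\delta)/(1-\delta)<\varrho(V)$ and $\delta\le\kappa^3(1-\delta)^3$. Call $m\in[1,N-1]$ \emph{sharp} if both $p_m^{(1)}$ and $p_{m+1}^{(1)}$ are at least $1-\delta$. Let $m$ be sharp.

If $\rw_{m+1}=\rw_m$, then $(1-\delta)U_{m+1}\le e^{X_n}(\kappa+\delta)U_m$, that is, $\zeta_m\le\log\kappa'$. Otherwise \eqref{eq:switch} gives $e^{v_m-X_n}\le\delta/(\kappa(1-\delta)^2)$. Since $(1-\delta)U_m\le e^{v_m}U_{m-1}$, we then get $\zeta_{m-1}\le2\log\kappa\le2\log\kappa'$.

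Each index is used by at most one sharp time of each kind. So $\sum_{m<N}\zeta_m$ is at most $\log\kappa'$ times the number of sharp times. By \eqref{eq:zeta}, the proportion of sharp times is asymptotically at most $\log\varrho(V)/\log\kappa'<1$. Hence $p_m^{(1)}<1-\delta$ for a proportion of times that is bounded below by a positive constant. This proves the first claim, and the second follows by Fatou's lemma.\qed

\appendix

\section{Proofs of the estimates for the environment}\label{ap:env}

\begin{proof}[Proof of Lemma~\ref{le:env}]
Each site of $\cB_n$ lies in $\Pi_s$ with probability $n^{s-d}$. We bound the probability that each property fails by a quantity that is summable over $n=2^k$.

For (a), the bound is $\exp(-cn^{s/2})$. For (b), Markov's inequality gives $\bbP(|\Pi_s|>n^{2s})\le Cn^{-s}$. The expected number of close pairs is at most $Cn^{2s-3sd}$, and that of points close to the origin is at most $Cn^{s-3sd}$.

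For (c), note that $\bbP(Q(\xi(0))>u)=e^{-u}$ for large $u$, so $\bbE[e^{\beta Q(\xi(0))}]<\infty$ for every $\beta<1$. This gives the bound $Cn^{d-\beta(d+s)}$, and we take $\beta$ close to $1$.

For (d), the density of $\xi(0)$ above $a_s$ is at most $Cn^{s-d}$. A union bound over pairs gives $Cn^{2d}n^{2(s-d)}n^{-3s}=Cn^{-s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:peierls}]
The probability that the property fails for a given $k$ is at most $(2d)^k2^k\,\bbP(\xi(0)>K)^{\eta k}$. This is summable if $K$ is large enough.
\end{proof}

\section{The critical constant}\label{ap:theta}

Bounding the largest eigenvalue by the Hilbert--Schmidt norm gives
\begin{equation}\label{eq:HS}
\varrho(V)^2\le\kappa^2\sum_xV(x)^2+2\kappa_1^2\sum_{\{x,y\}}V(x)V(y),
\end{equation}
where the last sum runs over unordered pairs of distinct sites. By the multinomial formula,
\[
\|V\|_{1/m}^2\ge\sum_xV(x)^2+\binom{2m}m\sum_{\{x,y\}}V(x)V(y).
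\]
Hence $\theta_c\ge1/m$ as soon as $\binom{2m}m\kappa^2\ge2\kappa_1^2$. In particular $\theta_c>0$, and $\theta_c\ge1$ if $\kappa_1\le\kappa$.

Now let $V$ take the values $1$ and $w$ at two neighbors $x,y$ with $\bar\kappa(x-y)=\kappa_1$. As $w\to0$,
\[
\varrho(V)=\kappa+\kappa_1^2w/\kappa+O(w^2),\qquad\kappa\|V\|_\theta=\kappa(1+w^\theta)^{1/\theta}.
\]
So the inequality in \eqref{eq:thetac} fails for every $\theta>1$, and also for $\theta=1$ if $\kappa_1>\kappa$. Since the supremum in \eqref{eq:thetac} is attained, $\theta_c<1$ in the latter case.

\section{Proof of Proposition~\ref{pr:loc}}

Set $\rho_N:=N/(\gamma d\log N)$, $b:=(d\log\rho_N)^{1/\gamma}$ and $\Delta:=1/h(b)\to\infty$. Let $B\subset\R^d$ be a box or the complement of a box. For $\beta\in(0,1]$ define
\[
M_N(\beta,B):=\max\{(1-\beta|y|/N)\,\xi(y):\ y\in\cB_N\cap\rho_NB,\ y\ne0\}.
\]
For fixed $u\in\R$ we have $(b+u\Delta)^\gamma=d\log\rho_N+u+o(1)$. Moreover $(1-w)^{-\gamma}\ge1+\gamma w$, with equality up to $O(w^2)$ as $w\to0$. Therefore
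\[
\bbP\big((1-\beta|y|/N)\,\xi(y)>b+u\Delta\big)=(1+o(1))\,\rho_N^{-d}\,e^{-u-\beta|y|/\rho_N}
\]
uniformly for $|y|=O(\rho_N)$, and this probability is at most $C\rho_N^{-d}e^{-\beta|y|/(2\rho_N)}$ for all $y\in\cB_N$. A Riemann sum approximation gives
\[
\bbP\big(M_N(\beta,B)\le b+u\Delta\big)\to\exp\big(-e^{-u}I_\beta(B)\big),\qquad I_\beta(B):=\int_Be^{-\beta|x|}\,\dd x.
\]

Fix $\eta\in(0,1)$. The maxima over $B$ and $B^c$ are independent and $\Delta\to\infty$. So the event
\[
\{M_N(1,B)>M_N(1-\eta,B^c)+c_0+1\}
\]
has probability tending to $I_1(B)/(I_1(B)+I_{1-\eta}(B^c))$. On this event, \eqref{eq:lb} and \eqref{eq:Zub} show that the routes ending in $\Pi\setminus\rho_NB$ have total weight at most $|\cB_N|e^{-N}U_N$.

By \eqref{eq:route} and Theorem~\ref{th:two}(i), it follows that $\rw_N\in\rho_NB$ on this event, up to a set of vanishing probability. Letting $\eta\to0$, we get $\liminf_N\bbP(\rw_N\in\rho_NB)\ge2^{-d}I_1(B)$. The same bound for $B^c$ completes the proof.\qed

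\end{document}
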